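\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\FC}{F^{\rm C}}
\newcommand{\FG}{F^{\rm GC}}
\newcommand{\tC}{\tau^{\rm C}}
\newcommand{\tG}{\tau^{\rm GC}}
\newcommand{\xipts}{\xi_{\rm PTS}}

\begin{document}

\title{Canonical and grand canonical relaxation in the t154 lattice glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the two dynamics used to simulate the t154 lattice glass.
For every Gibbs state, and uniformly for bounded chemical potentials,
we prove that the bulk relaxation time under particle-conserving hops
is at most $(K^2\tau_K)^{1+o(1)}$, where $\tau_K$ is the grand
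canonical relaxation time in a cavity of size $K$ with amorphous
boundaries.  As a consequence the bulk times of the two dynamics are
polynomially related, and the logarithm of the canonical time is at
most of the order of the squared point-to-set length.  We also show
that the density cannot exceed $60/103$, which is below the reported
Vogel-Fulcher extrapolations.
\end{abstract}

\maketitle

\section{Introduction}

A glass former may be slow because its equilibrium configurations are
correlated over long distances, or because its equations of motion
obstruct the paths between them.  The question has become more pressing
since it was found that changing the kinetic rule, at fixed
thermodynamics, can shorten relaxation times by many decades.  This has
been read both as evidence against a structural explanation
\cite{WC,PDLW} and as compatible with one \cite{BBBT}.  Lattice glasses
\cite{BM} are simple enough that one can hope to bound the effect of
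the kinetic rule by a proof.

We consider the t154 mixture of Darst, Reichman and Biroli \cite{DRB}.
It can be run with nearest-neighbour hops (canonical dynamics) or with
insertions and deletions (grand canonical, or GC, dynamics).  Those
authors observed a similar growth of the relaxation time in the two
cases.  Seif and Grigera \cite{SG} then measured the point-to-set (PTS)
length \cite{BB,MS} in cavities with amorphous boundaries.  They found
that it rises steeply at about the density where GC relaxation starts
to depend on the cavity size, and proposed that the slowdown is
structural.  For hops, which are the physical moves, their analysis was
inconclusive, because most cavities jammed.

The available theorems do not fill this gap.  Montanari and Semerjian
\cite{MS} proved $\tau\le\exp(C\xipts^3)$ in three dimensions, for
single-site dynamics in which a site can always be emptied.  The
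standard bounds for conservative dynamics \cite{LY,CM} assume positive
exchange rates and a strong mixing condition.  Those for the
Kob-Andersen model \cite{TBF,MST} allow blocked moves, but concern a
product measure.  In the t154 the measure is correlated and the
blocking is severe.  For instance, class-3 particles filling the two
planes $x_1+x_2+x_3\in\{0,1\}$ cannot move even if the rest of the
lattice is empty.

Here we bound the canonical overlap in the bulk by the GC overlap in a
cavity, with no assumption on the decay of correlations.  The proof
shows how to imitate the deletion of a particle by hops: a hollow
droplet of vacancies comes from far away, collects the particle and
carries it off.  Mobile droplets and their growth from seeds are ideas
from bootstrap percolation and the Kob-Andersen model
\cite{AL,TBF,MST}.  That a conserved particle can be sent to infinity
at finite cost in three dimensions is known for unconstrained lattice
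gases \cite{SX}.  What we add is a droplet that stores the matter it
displaces, and a resampling argument that lets it reach jammed regions
at subpolynomial cost.

Sec.~\ref{sec:model} contains the definitions.  The results are stated
in sec.~\ref{sec:results} and proved in its subsections on structure,
correlation length and dynamics.  Sec.~\ref{sec:disc} discusses their
scope.

\section{Model and dynamics}
\label{sec:model}

A configuration $\eta$ gives each site of $\Z^3$ the value $0$ (empty)
or the class $\ell\in\{1,2,3\}$ of the particle on it.  It is
\emph{allowed} if no particle of class $\ell$ has more than $\ell$
occupied nearest neighbours.  Deleting particles from an allowed
configuration leaves it allowed.

A Gibbs state $\mu$ is a measure on allowed configurations such that,
given the exterior of a finite set $W$, the allowed fillings of $W$
have probabilities proportional to $\prod_{x\in W}e^{\alpha_{\eta_x}}$,
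with $\alpha_0=0$.  In the t154 the $\alpha_\ell$ are tuned to give the
proportions $0.1$, $0.5$, $0.4$.  We assume only that
$|\alpha_\ell|\le a$.  The letters $C$ and $c$ denote positive
constants that depend only on $a$ and may change from line to line.
Norms and scalar products are those of $L^2(\mu)$.

The definition has two immediate consequences.  First,
\begin{equation}
 \mu(\text{a given allowed filling of }W\mid\text{exterior})
 \ge(4e^{2a})^{-|W|}.
 \label{fill}
\end{equation}
Second, a site is empty with conditional probability at least
$p=1/(1+3e^a)$, whatever the other sites contain.  The vacancies
therefore stochastically dominate a Bernoulli set of density $p$.

In canonical dynamics each bond attempts at rate one to move a particle
from one of its ends to the other.  The hop is \emph{legal}, and takes
place, if the target is empty and the result is allowed.  We call the
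semigroup $P_t$.  Its Dirichlet form is
\[
 \cE(g)=\tfrac12\sum_e\mu\bigl[c_e(\eta)\,(g(\eta^e)-g(\eta))^2\bigr],
\]
where $c_e$ indicates that a hop across $e$ is legal and $\eta^e$ is
its result.  In GC dynamics each site is resampled at rate one from its
conditional distribution.  If $E_x$ is the corresponding conditional
expectation, site $x$ contributes $\cD_x(g)=\|g-E_xg\|^2$ to the
Dirichlet form.  For amorphous boundary conditions we draw $\eta$ from
$\mu$ and update only the cavity $\Lambda_K=[-K,K]^3$.  All three
processes are reversible with respect to $\mu$.

Let $n_0$ be the occupation number of the origin and $f=n_0-\mu(n_0)$.
We write $\FC(t)$, $\FG(t)$ and $F_K(t)$ for the equilibrium
autocorrelation of $f$ under bulk canonical, bulk GC and cavity GC
dynamics.  These functions are nonincreasing and at most $1/4$.  In a
homogeneous state $F_K(t)=q(t)-\rho^2$, with $q(t)$ the overlap at the
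central site averaged over boundaries, and $F_K(\infty)$ is the
connected PTS correlation.  For $0<\epsilon<1/4$ we define
$\tC(\epsilon)$, $\tG(\epsilon)$ and $\tau_K(\epsilon)$ as the first
times $t\ge1$ at which the respective functions are at most $\epsilon$,
and
\[
 \xipts(\epsilon)=\min\{K\ge1:F_K(\infty)\le\epsilon\}.
\]
Any of these may be infinite.

We use two standard facts.  The first is that
\begin{equation}
 \cE(g)\le C\sum_x\cD_x(g).
 \label{easy}
\end{equation}
Indeed, a move inside a set of bounded size can be carried out by
emptying the set and refilling it site by site.  The Cauchy-Schwarz
inequality and Eq.~\eqref{fill} then give Eq.~\eqref{easy}.

The second is the finite speed of propagation.  Drive two copies of
either dynamics by the same random variables.  Suppose that their
initial conditions agree on $\Lambda_D$, and allow one copy to be
frozen outside $\Lambda_D$.  A disagreement at the origin requires a
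time-ordered chain of $m\ge cD$ updates at bounded distances from one
another.  This has probability at most $(Ct)^m/m!$.  So there is a
constant $v$ such that
\begin{equation}
 \Pr(\text{the copies differ at the origin at time }t)\le e^{-D}
 \qquad(t\ge1,\ D\ge vt).
 \label{speed}
\end{equation}

\section{Results}
\label{sec:results}

Our main result compares the two dynamics at the level of correlation
functions.

\begin{theorem}
\label{main}
There is a constant $C=C(a)$ such that, for every Gibbs state with
$|\alpha_\ell|\le a$ and all $K\ge1$, $s\ge1$, $t\ge16$,
\begin{equation}
 \sqrt{\FC(t)}\le\sqrt{F_K(s)}+\Phi(t)\,K\sqrt{s/t},
 \qquad \Phi(t)=\exp\bigl[C(\ln\ln t)^6\bigr].
 \label{eqmain}
\end{equation}
\end{theorem}

Since $\Phi$ grows more slowly than any power, the theorem gives the
following bounds on relaxation times.

\begin{corollary}
\label{cor}
For all $\epsilon$ and $\gamma>0$ there is $A=A(a,\epsilon,\gamma)$ such
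that, in every such state and for every $K$,
\begin{gather}
 \tC(2\epsilon)\le A\,[K^2\tau_K(\epsilon)]^{1+\gamma},\label{c1}\\
 \tC(2\epsilon)\le A\,\tG(\epsilon)^{3+\gamma},\qquad
 \tG(2\epsilon)\le A\,\tC(\epsilon),\label{c2}\\
 \tC(2\epsilon)\le\exp[A\,\xipts(\epsilon)^2].\label{c3}
\end{gather}
\end{corollary}

The upper bounds on $\tC$ all come from one consequence of
Eq.~\eqref{eqmain}:
\begin{equation}
 F_K(s)\le\tfrac32\epsilon\quad\Longrightarrow\quad
 \tC(2\epsilon)\le A(K^2s)^{1+\gamma}.
 \label{step}
\end{equation}
Taking $s=\tau_K(\epsilon)$ gives Eq.~\eqref{c1}.  We derive
Eq.~\eqref{c3} in sec.~\ref{sec:length} and Eq.~\eqref{c2} in
sec.~\ref{sec:gc}.

\subsection{Structure}
\label{sec:structure}

We first bound the density, by a local count of the kind used in
ref.~\cite{Elkies}.  This bound is independent of Theorem~\ref{main}.

\begin{proposition}
\label{pack}
The partial densities of an allowed periodic configuration satisfy
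$\rho\le\frac12+\frac1{12}\rho_2+\frac14\rho_3$.  For the t154
composition, $\rho\le60/103<0.583$.
\end{proposition}

\begin{proof}
A \emph{corner} is a particle together with two occupied neighbours in
perpendicular directions.  It lies in exactly one plaquette.  A
plaquette with three or four particles contains one or four corners,
so the number of particles on any plaquette is at most two plus its
number of corners.  A particle of class $\ell$ is the vertex of at most
$\binom\ell2$ corners.  There are three plaquettes per site, and each
site belongs to twelve.  Summing over plaquettes gives
$12\rho\le6+\rho_2+3\rho_3$.  For the t154, $\rho_2+3\rho_3=1.7\rho$.
\end{proof}

The rest of this subsection describes the vacancies that the droplet
will use.  Let $L$ be a large multiple of $4$, and put $r=L/4$ and
$h=\lceil\sqrt L\rceil$.  We call the points $Li$, $i\in\Z^3$,
\emph{centres}, and label them by $i$.  In coordinates $y$ with origin
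at a given centre, let $|y|=|y_1|+|y_2|+|y_3|$ and
\[
 O_k=\{|y|\le k\},\qquad \Sigma_k=\{|y|=k\},\qquad
 S_i=\{y\in O_{4L}:|y_3|\le r\}.
\]
We call $S_i$ the \emph{slab} of the centre, and its part with
$|y_3|\le h$ the \emph{strip}.  Slabs of centres at different heights
are disjoint.

The set $\Sigma_k$ consists of eight faces (no coordinate vanishes),
twelve edges (exactly one vanishes) and six vertices.  On the face in
the positive octant define, for $1\le m\le m'\le k-2$, the triangle
\[
 \Delta(m,m')=\{y\in\Sigma_k:\ y_1\ge m,\ y_2\ge k-1-m',\ y_3\ge1\}.
\]
The whole face is $\Delta(1,k-2)$.  A \emph{seed} is a triangle
$\Delta(m,m+h-1)$ in which each of the $h$ rows $y_1={\rm const}$
contains a vacancy.  These rows have $1,2,\dots,h$ sites and lie in the
strip.  Seeds on the other faces are defined by reflection.

A \emph{parking site} of the centre is a site $y\in(4\Z)^3$ with
$|y|<r$ and $|y_3|>h$ that is empty and has six empty neighbours.  We
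call the centre \emph{safe} if
\begin{enumerate}
\item[(i)] every run of $h$ consecutive sites in the strip, along a
 direction $e_j\pm e_{j'}$ with $j\ne j'$, contains a vacancy;
\item[(ii)] every face of every $\Sigma_k$, $r<k\le4L$, contains a seed;
\item[(iii)] it has at least $3L^{5/2}$ parking sites.
\end{enumerate}
Safety depends only on the vacancies in $S_i$, and adding vacancies
preserves it.

For Bernoulli vacancies of density $p$, condition (i) fails with
probability at most $CL^3(1-p)^h$.  Each face contains at least
$c\sqrt L$ disjoint candidate seeds, and each candidate succeeds with
probability at least $\prod_{j\ge1}[1-(1-p)^j]>0$.  There are at least
$cL^3$ candidate parking sites, which succeed independently with
probability $p^7$.  A centre is therefore unsafe with probability at
most
\begin{equation}
 \delta_L=Ce^{-c\sqrt L}.
 \label{delta}
\end{equation}

\begin{lemma}
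\label{peel}
Around a safe centre, and for $r<k\le4L$, the particles on $\Sigma_k$
can be deleted in such an order that each, when its turn comes, has a
neighbour in $\Sigma_{k-1}$ that touches no other particle of
$\Sigma_k$.
\end{lemma}

\begin{proof}
A site $y\in\Sigma_{k-1}$ with positive coordinates has exactly three
neighbours in $\Sigma_k$, namely $y+e_1$, $y+e_2$ and $y+e_3$.  If two
are empty, a particle on the third may be deleted.

Suppose that $\Delta(m,m')$ is empty.  Lowering $m$ or raising $m'$ by
one, within the face, adds a row.  Any two consecutive sites of this
row form such a triple with a site of $\Delta(m,m')$.  The row can thus
be cleared as soon as it contains one vacancy.  Starting from the
one-site row of a seed, we clear the seed in this way.  Every further
row contains a run with $y_3=1,\dots,h$, which has a vacancy by (i).
This clears the face.

Once all faces are empty, consider two consecutive sites of an edge.
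They have a common neighbour in $\Sigma_{k-1}$ whose other neighbours
in $\Sigma_k$ lie on faces.  Each edge has a vacancy by (i), so it can
be cleared too.  Finally, the inner neighbour of a vertex touches only
that vertex and edge sites of $\Sigma_k$.
\end{proof}

We now fix the scales in terms of a large time $t$.  Put
$N=\lceil(\ln t)^2\rceil$ and $B=\lceil t^2\rceil$.  For $b\in\Z^3$
define the sets of centres
\[
 Q_b=Nb+\{0,\dots,N-1\}^3,\qquad Q_b^+=\{i:|i-Nb|_\infty\le20N\}.
\]
We call $Q_b$ a \emph{block}.  By Eq.~\eqref{delta} we can choose $L$
of order $(\ln N)^2$ so that
\begin{equation}
 |Q_b^+|\,\delta_L\le\tfrac12 .
 \label{scale}
\end{equation}
Let $\cG$ be the event that each $Q_b^+$ with $|b|_\infty\le B$
contains fewer than $N$ unsafe centres.

The event $\cG$ is increasing in the vacancies, so we may estimate it
with Bernoulli vacancies.  Centres that are congruent modulo $9$ have
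disjoint slabs.  If $Q_b^+$ contains $N$ unsafe centres, one of the
$9^3$ residue classes contains at least $N/9^3$ of them.  A union bound
and Eq.~\eqref{scale} give
\begin{equation}
 \mu(\cG^c)\le(2B+1)^3\,9^3\,2^{-N/9^3}\le Ct^6e^{-c(\ln t)^2}.
 \label{good}
\end{equation}

On $\cG$, each $Q_b$ with $|b|_\infty\le B$ contains a centre whose
three coordinate planes are safe throughout $Q_b^+$.  This is because
fewer than $N$ values of each coordinate are excluded.  We call the
first such centre in lexicographic order the \emph{hub} $o_b$.  A
centre is \emph{linked to $b$} if a nearest-neighbour path of safe
centres in $Q_b^+$ joins it to $o_b$.

Two kinds of centres are always linked to $b$.  The first are the
centres of any horizontal plane that is safe throughout $Q_b^+$, since
such a plane meets the vertical planes of $o_b$.  The second are the
hubs of adjacent blocks.  If $b'=b\pm e_j$, go from $o_b$ in the
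direction $\pm e_j$ as far as the plane of $o_{b'}$ normal to $e_j$,
and continue to $o_{b'}$ within that plane.

\subsection{Correlation length}
\label{sec:length}

To obtain Eq.~\eqref{c3} we need the time for a GC cavity to reach its
plateau.  We use the usual path argument \cite{Sinclair,Martinelli},
with an empty layer inserted to respect the constraints.  Suppose that
a reversible chain has equilibrium measure $\pi$, and that each pair of
states $\sigma,\sigma'$ is joined by a chosen path.  Its inverse gap is
then at most the greatest path length times the \emph{congestion}.  The
congestion is the maximum, over transitions, of the sum of
$\pi(\sigma)\pi(\sigma')$ over the paths using the transition, divided
by the equilibrium flux through it.

Fix the exterior of $\Lambda_K$, number the sites of $\Lambda_K$
lexicographically, and put $w=3(2K+1)^2$.  For
$-w\le m\le|\Lambda_K|$, let $\sigma^m$ equal $\sigma'$ on the sites up
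to $m$, be empty on the sites $m+1,\dots,m+w$, and equal $\sigma$ on
the rest.  The two filled parts are more than two lattice spacings
apart.  No constraint involves both, so $\sigma^m$ is allowed.  We pass
from $\sigma^m$ to $\sigma^{m+1}$ by at most one deletion followed by
at most one insertion.  This gives a path from $\sigma$ to $\sigma'$ of
length at most $2|\Lambda_K|$.

Let $\bar\sigma^m$ be defined in the same way with $\sigma$ and
$\sigma'$ exchanged.  The pair $(\sigma,\sigma')$ is determined by $m$,
$\sigma^m$, $\bar\sigma^m$ and one of at most $16^w$ choices on the
empty layer.  Moreover
$\pi(\sigma)\pi(\sigma')\le e^{2aw}\pi(\sigma^m)\pi(\bar\sigma^m)$, and
every transition has rate at least $c$.  Summing over $\bar\sigma^m$
and $m$ shows that the congestion is at most $e^{CK^2}$, for every
exterior.  Hence
\[
 F_K(s)\le F_K(\infty)+\exp(-s\,e^{-CK^2}).
\]
With $K=\xipts(\epsilon)$ and $s=e^{CK^2}\ln(2/\epsilon)$,
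Eq.~\eqref{step} gives Eq.~\eqref{c3}.

\subsection{Dynamics}

Theorem~\ref{main} rests on the following estimate.  It says that all
the GC moves of a cavity together cost only about $K^2$ times the
canonical Dirichlet form.

\begin{proposition}
\label{hardy}
There is $t_0(a)$ such that, for $t\ge t_0$, $K\le t$ and $g=P_tf$,
\begin{equation}
 \sum_{x\in\Lambda_K}\cD_x(g)\le\Phi(t)\,K^2\,\cE(g)+t^{-2}.
 \label{eqhardy}
\end{equation}
\end{proposition}

\subsubsection{GC dynamics}
\label{sec:gc}

We first deduce Theorem~\ref{main} from Proposition~\ref{hardy}.  After
enlarging the constant in $\Phi$, Eq.~\eqref{eqmain} is trivial if
$t<t_0$, if $K>t$, or if $\FC(t)\le1/t$.  Assume that none of these
holds.  Let $T_s$ be the cavity semigroup and $g=P_tf$.  The spectral
theorem, with the inequalities $ue^{-u}\le1$ and $(1-e^{-u})^2\le u$,
gives
\[
 \|g\|^2\le\FC(t),\qquad \cE(g)\le\frac{\FC(t)}t,\qquad
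 \|g-T_sg\|^2\le s\sum_{x\in\Lambda_K}\cD_x(g).
\]
Also $\|T_sf\|^2\le F_K(s)$, $\|f\|\le1/2$ and $t^{-2}\le\FC(t)/t$.
Therefore
\begin{align*}
 \FC(t)&=\langle T_sf,g\rangle+\langle f,g-T_sg\rangle\\
 &\le\sqrt{F_K(s)\,\FC(t)}
   +\tfrac12\sqrt{2\,\Phi(t)K^2\,(s/t)\,\FC(t)} .
\end{align*}
Dividing by $\sqrt{\FC(t)}$ proves Eq.~\eqref{eqmain}.

For the first inequality in Eq.~\eqref{c2}, take $s=\tG(\epsilon)$ and
$K=\lceil vs+\ln(2/\epsilon)\rceil$.  By Eq.~\eqref{speed},
$F_K(s)\le3\epsilon/2$, and Eq.~\eqref{step} applies with $\gamma/3$ in
place of $\gamma$.  For the second inequality, repeat the computation
above with the roles of the two bulk dynamics exchanged, using
Eq.~\eqref{easy} in place of Eq.~\eqref{eqhardy}.  This gives
\[
 \sqrt{\FG(t)}\le\sqrt{\FC(s)}+C\sqrt{s/t},
\]
and completes the derivation of Corollary~\ref{cor}.

\subsubsection{Canonical dynamics}

It remains to prove Proposition~\ref{hardy}.  We use the scales of
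sec.~\ref{sec:structure}, with $t$, and hence $L$, large.

\paragraph{The droplet.}
Around a centre $i$ define the \emph{shell} $H_k=O_{k+7}\setminus O_k$.
If $i$ is safe in $\eta$, we form $\eta^{i,\ell}$ as follows.  Empty
$H_r$ and put its particles on parking sites of $i$, taking both in
lexicographic order.  If $\ell\ne0$, add one particle of class $\ell$
on the next parking site.  There is room because $|H_r|\le CL^2$, and
the result is allowed because parked particles are isolated.

This operation reads and changes only $O_{r+7}$, and these regions are
disjoint for different centres.  Operations at different centres
therefore commute.  Parking sites lie in no strip, so the operation
also preserves the safety of every other centre.  We call
$O_{3L}\setminus O_{r+7}$ the \emph{range} of $i$.

\begin{lemma}
\label{move}
Let $i$ be safe in the allowed configurations $\omega$ and $\omega'$.
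Suppose that they differ on at most $L^{5/2}$ sites, all in the range
of $i$.  If $\omega^{i,\ell}$ and $(\omega')^{i,\ell'}$ have the same
number of particles of each class in $O_{3L+7}$, they are connected by
legal hops inside $O_{3L+7}$.
\end{lemma}

\begin{proof}
\emph{Step 1: an empty shell gives access to its interior.}  Suppose
that $H_k$ is empty and that there is a particle at $y\in O_k$.  Shift
by $e_1$ all particles of $O_k$ whose first coordinate exceeds $y_1$,
one at a time, in decreasing order of that coordinate.  Each target is
empty when it is needed.  No new contact is formed, since a shifted
particle could touch an unshifted one only at the site it has left.
The hops are therefore legal.  Shift the same particles twice more.
They stay in $O_{k+3}$, and the three planes with first coordinate
$y_1+1$, $y_1+2$, $y_1+3$ are now empty within $O_{k+7}$.

Move the particle from $y$ to $y+2e_1$, and then in the direction $e_2$
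until it reaches $\Sigma_{k+5}$.  It touches no other particle on the
way.  Now undo the shifts.  The particle is free to travel in the
connected \emph{corridor} $\Sigma_{k+5}\cup\Sigma_{k+6}$, and all other
particles are where they started.

Legal hops are reversible.  A particle in the corridor can thus be
placed on any empty site of $O_k$ where the result is allowed.  In
particular, we can transfer a particle between any two sites of $O_k$
whenever the result is allowed.

\emph{Step 2: the shell can be inflated.}  Suppose that the current
configuration is $\omega$ with $H_k$ emptied and with some particles
parked, where $r\le k<3L$.  Suppose also that it has the particle
numbers of $\omega^{i,\ell}$.  This holds at the start, with $k=r$.

Take the particles of $\Sigma_{k+8}$ in the order of Lemma~\ref{peel}.
Each can hop to $\Sigma_{k+7}$ without touching another particle, enter
the corridor, and be parked by Step 1.  Now $H_{k+1}$ is empty.  Using
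Step 1 with $k+1$, restore the content that $\Sigma_{k+1}$ has in
$\omega$, taking particles from the parking sites.  The required
classes are there by conservation.  After each transfer the
configuration consists of a subset of $\omega$ and isolated parked
particles, so it is allowed.  We have replaced $k$ by $k+1$, and we
continue up to $k=3L$.

\emph{Step 3: the interior can be changed.}  With $H_{3L}$ empty, park
the particles of $\omega$ on the sites where $\omega\ne\omega'$.  Then
fill these sites as in $\omega'$, again from the parking sites.  The
required classes are available by the hypothesis on particle numbers.
The number of parked particles never exceeds $L^{5/2}+CL^2$, so by
(iii) a parking site is always free.  The parked particles can
therefore be rearranged at will.  We arrive at the configuration that
Step 2 produces from $(\omega')^{i,\ell'}$, and we finish by reversing
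that sequence of hops.
\end{proof}

Write $\leftrightarrow$ for connection by legal hops inside the window
$W_i=\{x:|x-Li|\le5L\}$.  We need two cases of the lemma.  If $i$ and
$i'$ are adjacent safe centres, we apply it first at $i$ and then at
$i'$:
\begin{equation}
 \eta^{i,\ell}\ \leftrightarrow\ (\eta^{i',\ell})^{i,0}
 =(\eta^{i,0})^{i',\ell}\ \leftrightarrow\ \eta^{i',\ell}.
 \label{walk}
\end{equation}
So the droplet travels with its passenger and leaves the medium
unchanged behind it.  If $\eta$ and $\eta'$ differ only at a site $y$
in the range of $i$, and $i$ is safe in both, then
\begin{equation}
 \eta^{i,\ell'}\ \leftrightarrow\ (\eta')^{i,\ell},
 \qquad \ell=\eta_y,\quad\ell'=\eta'_y .
 \label{trade}
\end{equation}
So the droplet can exchange its passenger with the medium.

\paragraph{The cost of a droplet.}
Let $G_i(\eta)$ be the maximum of $|g(\sigma)-g(\sigma')|$ over allowed
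pairs $\sigma\leftrightarrow\sigma'$ that agree with $\eta$ outside
$W_i$.  A shortest sequence of hops between them has fewer than
$4^{|W_i|}$ steps.  The Cauchy-Schwarz inequality and Eq.~\eqref{fill}
thus bound $\|G_i\|^2$ by $e^{CL^3}$ times the part of $\cE(g)$ coming
from bonds in $W_i$.  Each bond lies in a bounded number of windows.
With $\Gamma_b=\sum_{i\in Q_b^+}G_i$ we obtain
\begin{equation}
 \sum_b\|\Gamma_b\|^2\le CN^3\sum_i\|G_i\|^2\le N^3e^{CL^3}\cE(g).
 \label{gamma}
\end{equation}

For a safe centre put
$u_i(\eta)=\max_{0\le\ell\le3}|g(\eta^{i,\ell})-g(\eta)|$.  By
Eq.~\eqref{walk}, $|u_i-u_{i'}|\le G_i$ for adjacent safe centres.  On
$\cG$ it follows that
\begin{equation}
 |u_i-u_{o_b}|\le\Gamma_b\qquad\text{for every $i$ linked to $b$}.
 \label{link}
\end{equation}
If $|b|_\infty=B$, the droplet at $o_b$ lies outside $\Lambda_B$, and
Eq.~\eqref{speed} gives $u_{o_b}\le e^{-t}$.

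For $\eta\in\cG$ define $\phi(b)=\max(u_{o_b}-e^{-t},0)$ if
$|b|_\infty\le B$, and $\phi(b)=0$ otherwise.  Then $\phi$ vanishes for
$|b|_\infty\ge B$.  Since adjacent hubs are linked,
$|\phi(b)-\phi(b')|\le\Gamma_b$ for all adjacent $b,b'$.  The discrete
Hardy inequality \cite{KL} states that every finitely supported
function on $\Z^3$ satisfies
\[
 \sum_b\frac{\phi(b)^2}{1+|b|^2}\le C\sum_{b\sim b'}(\phi(b)-\phi(b'))^2 .
\]
We apply it for each $\eta\in\cG$.  Set $U_b=\phi(b)+e^{-t}+\Gamma_b$
on $\cG$, and $U_b=0$ elsewhere.  With Eq.~\eqref{gamma},
\begin{equation}
 \sum_{|b|_\infty\le K+2}\|U_b\|^2
 \le K^2N^3e^{CL^3}\cE(g)+CK^3e^{-2t}.
 \label{U}
\end{equation}

Call a change of one site, $\eta\to\eta'$, \emph{accessible from $b$}
if $\eta,\eta'\in\cG$ and the site is in the range of a centre $i$ that
is linked to $b$ in both configurations.  For such a change,
Eqs.~\eqref{trade} and \eqref{link} give
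\begin{equation}
 |g(\eta)-g(\eta')|\le u_i(\eta)+G_i(\eta)+u_i(\eta')
 \le2U_b(\eta)+2U_b(\eta').
 \label{access}
\end{equation}

\paragraph{Reaching an arbitrary site.}
A given site may be surrounded by unsafe centres, and this is not rare
enough to be neglected.  We reach it by resampling the region above it,
one layer at a time.

Fix $x\in\Lambda_K$.  Let $i^0$ be the centre with
$-L/2\le Li^0_j-x_j<L/2$ for $j=1,2$ and $L\le Li^0_3-x_3<2L$.  Then
$x$ is in the range of $i^0$.  Let $Q_b$ be the block directly above
the one containing $i^0$, so that $|b|_\infty\le K+2$.  For
$1\le J<2N$, let $\mathcal P_J$ be the event that the plane of centres
$i_3=i^0_3+J$ is safe throughout $Q_b^+$.  On $\cG$ some $\mathcal P_J$
occurs, because the horizontal plane of $o_b$ is such a plane.

Fix $J$, and for $0\le j\le J$ put
\[
 Y_j=\{i:\ i_3=i^0_3+j,\ |i_1-i^0_1|\le5j,\ |i_2-i^0_2|\le5j\}
 \subset Q_b^+ .
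\]
For $j=J-1,J-2,\dots,0$ in turn, resample each site of
$\bigcup_{i\in Y_j}S_i$ once from its conditional distribution.  This
\emph{sweep} has $M\le C(NL)^3$ steps, in a deterministic order.  A
site resampled at stage $j$ lies at distance between $3L/4$ and $9L/4$
from a centre of $Y_{j+1}$, and so is in its range.

Draw $\eta$ from $\mu$, and obtain $\eta'$ by resampling $x$.  Then
$\cD_x(g)=\frac12\mathbb E[(g(\eta)-g(\eta'))^2]$.  The conditional
distribution of a site depends only on sites within distance two, and
the sweep stays at distance at least $3L/4$ from $x$.  We can therefore
apply identical updates to $\eta$ and $\eta'$.  This produces
configurations $\eta_m$ and $\eta'_m$, $0\le m\le M$, which differ at
most at $x$.  Each of them has distribution $\mu$.

Generate the updates from independent uniform variables on $[0,1]$, in
such a way that a site is left empty whenever its variable is at most
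$p$.  Let $\mathcal S$ be the event that these vacancies alone make all
centres of $Y_0,\dots,Y_{J-1}$ safe.  It is independent of
$(\eta,\eta')$, and by Eq.~\eqref{scale} it has probability at least
$1/2$.

Suppose that $\eta\in\mathcal P_J$, that $\mathcal S$ occurs, and that
all $\eta_m$ and $\eta_m'$ belong to $\cG$.  The plane at height $J$
remains safe, because its slabs are never changed.  During stage $j$
the layers $Y_{j+1},\dots,Y_J$ are safe.  Each centre of $Y_{j+1}$ is
then joined to that plane by a vertical path of safe centres, and so is
linked to $b$.  At the end of the sweep the same holds for $i^0$.
Every step of the chain
\[
 \eta=\eta_0\to\dots\to\eta_M\to\eta'_M\to\dots\to\eta'_0=\eta'
\]
is thus accessible from $b$, and Eq.~\eqref{access} gives
\[
 |g(\eta)-g(\eta')|\le4\sum_{m=0}^M\bigl[U_b(\eta_m)+U_b(\eta_m')\bigr].
\]
If some configuration of the chain is outside $\cG$, we use
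$|g(\eta)-g(\eta')|\le1$ instead.  By the independence of $\mathcal S$
and the Cauchy-Schwarz inequality,
\begin{align*}
 \tfrac12\mathbb E\bigl[1_{\mathcal P_J}(g(\eta)-g(\eta'))^2\bigr]
 &\le\mathbb E\bigl[1_{\mathcal P_J}1_{\mathcal S}(g(\eta)-g(\eta'))^2\bigr]\\
 &\le16(2M+2)^2\|U_b\|^2+(2M+2)\,\mu(\cG^c).
\end{align*}
Summing over $J$, and adding the contribution of $\eta\notin\cG$, we
find
\[
 \cD_x(g)\le(NL)^C\bigl[\|U_b\|^2+\mu(\cG^c)\bigr].
\]

Finally we sum over $x\in\Lambda_K$.  Each $b$ serves at most $(NL)^3$
sites.  Eqs.~\eqref{good} and \eqref{U}, with $K\le t$, give
\[
 \sum_{x\in\Lambda_K}\cD_x(g)\le N^Ce^{CL^3}K^2\cE(g)
 +(NL)^Ct^9e^{-c(\ln t)^2}.
\]
Since $N$ is of order $(\ln t)^2$ and $L$ is of order $(\ln\ln t)^2$,
this is Eq.~\eqref{eqhardy} for large $t$.  The proofs of
Proposition~\ref{hardy} and Theorem~\ref{main} are complete. \qed

\section{Discussion and conclusions}
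\label{sec:disc}

The GC cavity overlap studied in ref.~\cite{SG} bounds the bulk
relaxation under hops, even when the same cavity is jammed under hops.
The price is a diffusive factor $K^2$ and a subpolynomial correction.
If relaxation is activated, so that $\ln K\ll\ln\tau_K$, then
Eq.~\eqref{c1} reads
$\ln\tC(2\epsilon)\le(1+o(1))\ln\tau_K(\epsilon)$.  Conservation and
blocking then add nothing to the barrier at leading order.  By
Eq.~\eqref{c3}, the canonical time cannot diverge at finite chemical
potentials unless the PTS length does.  This proves, in an asymptotic
sense, the structural scenario suggested in ref.~\cite{SG}, for a
dynamics to which the theorem of ref.~\cite{MS} does not apply.

Eq.~\eqref{c2} turns the similarity noticed in ref.~\cite{DRB} into an
inequality.  Consider a family of states with bounded $\alpha_\ell$.
Suppose that, for one of the two dynamics, $\ln\tau(\epsilon)$ is of
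order $(\rho_K-\rho)^{-\psi}$ for all small $\epsilon$.  Then the same
holds for the other, with the same $\rho_K$ and $\psi$.

The upper bounds are not special to our choice of GC moves.  The
argument for Eq.~\eqref{easy} applies to any reversible dynamics with
bounded, finite-range moves and rates.  Theorem~\ref{main} and the
first inequality of Eq.~\eqref{c2} therefore hold with such a dynamics
in place of the GC one, with constants that also depend on its range
and rates.  In particular, local swaps cannot turn an activated
divergence at finite chemical potentials into a power law, or remove
it.

The Vogel-Fulcher fits of ref.~\cite{SG} gave $\rho_K^{\rm C}=0.588$
and $\rho_K^{\rm GC}=0.595$.  By Proposition~\ref{pack}, the t154 has
no configurations at either density.  The fits can thus describe the
simulated range, but neither value locates a transition.

Our bounds have limits.  The constants grow very rapidly with $a$, so
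the inequalities give no useful numbers at simulated densities and
leave room for large pre-asymptotic effects of the kinetic rule.  For
the same reason they do not compare the two dynamics if the only
divergence is at close packing, where the chemical potentials are
unbounded.  We have not shown that the PTS length of the t154 diverges,
and we do not claim that the exponent $3$ in Eq.~\eqref{c2} is optimal.

\end{document}
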